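\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cgfa}{\textup{\textsc{Connected $g$-Bounded $f$-Factor}}}
\newcommand{\epc}{\textup{\textsc{$\exists$-Partition Connector}}}
\newcommand{\problembox}[3]{\begin{center}\fbox{\begin{minipage}{0.92\textwidth}
#1\\ \emph{Instance}: #2\\ \emph{Task}: #3\end{minipage}}\end{center}}

\title{On Finding Connected $f$-Factors with a Single Partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $f$-factor of an $n$-vertex graph is a spanning subgraph in which each vertex $v$ has degree $f(v)$. Ganian, Narayanaswamy, Ordyniak, Rahul and Ramanujan showed that if $f\geq n/g(n)$, then a connected $f$-factor can be found in polynomial time for bounded $g$, in randomized polynomial time for logarithmic $g$, and in quasi-polynomial time for polylogarithmic $g$. Their proof builds a sequence of ever finer vertex partitions, repairs an $f$-factor at each step, and bounds the damage that accumulates.

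We give a short proof of these results, with the same bounds, that needs no such sequence. Take any $f$-factor $F$ and group the vertices according to their common neighbors in $F$. Among the $f$-factors that connect the groups, each one closest to $F$ is already connected, and one pass of edge deletions finds such a factor.
\end{abstract}

\section{Introduction}

Spanning subgraphs with prescribed degrees, or $f$-factors, can be found in polynomial time through Tutte's reduction to perfect matching~\cite{Tutte54,Edmonds65}. Asking for a connected $f$-factor makes the problem $\mathsf{NP}$-hard, because a connected $2$-factor is a Hamiltonian cycle. Cornelissen et al.~\cite{CHMNR13} showed that hardness persists for degrees as large as $n^{\epsilon}$, for any fixed $0<\epsilon<1$.

Degrees closer to $n$ do help. Narayanaswamy and Rahul gave a polynomial time algorithm for $f\geq n/2.5$~\cite{NRchar}, and a deterministic algorithm for $f\geq n/\mathrm{polylog}(n)$ based on partition refinement~\cite{NRclass}. Ganian, Narayanaswamy, Ordyniak, Rahul and Ramanujan~\cite{GNORR19} developed that method and combined it with an algebraic algorithm to classify the following problem, in which $g$ is a fixed positive function.

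\problembox{\cgfa}{A simple graph $G$ on $n$ vertices and $f:V(G)\to\mathbb{N}$ with $\min_v f(v)\geq n/g(n)$.}{Output a connected $f$-factor of $G$, or report that there is none.}

\noindent\textbf{Our results and techniques.}
We give a simpler proof of the main result of~\cite{GNORR19}, which we state in its quantitative form. The notation $\bigoh^*$ suppresses factors polynomial in $n$.

\begin{theorem}\label{thm:main}
Let $c>0$ and $g(n)\in\bigoh((\log n)^c)$. Then \cgfa{} has
\begin{itemize}
\item[(a)] a deterministic algorithm with running time $\bigoh^*(n^{2g(n)})$, and
\item[(b)] a randomized algorithm with running time $\bigoh^*(2^{g(n)})$, whose only possible error is to miss an existing solution, with probability at most $1/n$.
\end{itemize}
\end{theorem}

Part (a) gives polynomial time for $g\in\bigoh(1)$ and quasi-polynomial time for polylogarithmic $g$. Part (b) gives randomized polynomial time for $g\in\bigoh(\log n)$. These are Theorems~1--3 of~\cite{GNORR19}. For completeness we also derive its Theorem~4.

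\begin{theorem}\label{thm:lower}
Assume the Exponential Time Hypothesis, and let $g(n)\in\Theta((\log n)^c)$ with $c>1$. Then \cgfa{} is not $\mathsf{NP}$-hard and has no polynomial time algorithm.
\end{theorem}

The proofs in~\cite{NRclass,GNORR19}, which are the only earlier ones we know, start with the partition into the components of an $f$-factor. They connect the parts by exchanging a few edges at each vertex. This can break a part into pieces: think of two cliques joined by a perfect matching. So the partition is refined and the step is repeated. The analysis in~\cite{GNORR19} maintains four invariants along the resulting sequence, and bounds the number of parts by an induction on the accumulated loss of degree.

Our contribution is to choose at the outset a partition that the exchange cannot harm. Each part has a center, with which all its other vertices have many common neighbors. The loss of a few edges per vertex leaves one of these common neighbors in place. That neighbor may lie in a different part, so we do not ask the parts to induce connected subgraphs, and this is why a greedy choice of centers works. The refinement, its invariants and the induction all disappear. Since the partition is fixed, the usual edge-deletion reduction from search to decision, run in a suitable order, now finds the answer. It replaces two further procedures of~\cite{GNORR19}: the one that computes and switches minimal alternating circuits, and the recursive one that constructs a connector.

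The other ingredients are known, and we include short proofs of them. The relaxation to connecting a partition, and the exchange bound in Lemma~\ref{lem:close}, come from~\cite{NRclass,GNORR19}; similar bounds for tours and flows appear in~\cite{KLNSW20,MNSS21}. The nearest precedent for our argument is~\cite{NRchar}, where $f\geq n/2.5$ makes the components themselves dense enough to survive an exchange. Packing nearly disjoint neighborhoods, as in Lemma~\ref{lem:partition}, is a standard counting device. The polynomial in Section~\ref{sec:random} is that of~\cite{GNORR19}, written with one determinant per cut. It derives from the work of Philip and Ramanujan~\cite{PR14} and the Cut\&Count technique~\cite{CNPPRW22}.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and recalls three classical facts. Section~\ref{sec:generic} contains the new reduction and proves Theorem~\ref{thm:main}(a). Section~\ref{sec:random} proves Theorem~\ref{thm:main}(b), and Section~\ref{sec:class} proves Theorem~\ref{thm:lower}.

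\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Definitions}

Throughout, $G=(V,E)$ is a simple graph on $n$ vertices. We assume $f(v)\leq n-1$ for all $v$, as otherwise there is no $f$-factor. Spanning subgraphs are identified with their edge sets. We write $N_H(v)$ and $d_H(v)$ for the neighborhood and degree of $v$ in $H$, and $\triangle$ for symmetric difference.

For a partition $\cQ$ of $V$, let $H/\cQ$ be the multigraph obtained from $H$ by identifying each part to a single vertex and discarding loops. We say that $H$ \textbf{connects} $\cQ$ if $H/\cQ$ is connected. Equivalently, $H$ contains a set of $|\cQ|-1$ edges that connects $\cQ$. A \textbf{$\cQ$-connector} is an $f$-factor that connects $\cQ$. A connected $f$-factor is a $\cQ$-connector for every $\cQ$.

\subsection{Factors, Matchings, and Polynomials}

\begin{fact}[\cite{Tutte54,Edmonds65}]\label{fact:factor}
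Given $G$ and $f$, one can find an $f$-factor of $G$, or determine that none exists, in polynomial time.
\end{fact}

Give each edge $a$ of a simple graph $B$ an indeterminate $x_a$. In characteristic two, the \textbf{Tutte matrix} $\cT(B)$ is the symmetric matrix indexed by $V(B)$ that has $x_a$ in the two positions corresponding to each edge $a$, and zeros elsewhere.

\begin{fact}[cf.~\cite{Tutte47}]\label{fact:det}
In characteristic two, $\det\cT(B)=\sum_M\prod_{a\in M}x_a^2$, where $M$ ranges over the perfect matchings of $B$.
\end{fact}
\begin{proof}
A permutation and its inverse contribute the same term to the determinant, so all terms cancel except those of involutions. The involutions with a nonzero term are the perfect matchings.
\end{proof}

\begin{fact}[\cite{Schwartz80,Zippel79}]\label{fact:sz}
A nonzero polynomial of total degree at most $d$ over a finite field $\mathbb{F}$ vanishes at a uniformly random point with probability at most $d/|\mathbb{F}|$.
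\end{fact}

\section{A Generic Algorithm Using a Single Partition}\label{sec:generic}

We reduce the search for a connected $f$-factor to the following decision problem from~\cite{GNORR19}.

\problembox{\epc}{A graph $G=(V,E)$, a function $f:V\to\mathbb{N}$ and a partition $\cQ$ of $V$.}{Decide whether $G$ contains a $\cQ$-connector.}

\begin{theorem}\label{thm:reduction}
Let $r$ be a positive integer such that $n\geq 2r^4$ and $f(v)\geq n/r$ for all $v$. One can find a connected $f$-factor of $G$, or determine that none exists, in deterministic polynomial time with at most $|E|+1$ queries to \epc. All queries concern spanning subgraphs of $G$, the function $f$, and one partition with at most $r$ parts.
\end{theorem}

\subsection{The Partition and Its Closest Connectors}

We first construct the partition.

\begin{lemma}\label{lem:partition}
Let $r$ be a positive integer, and let $F$ be a graph on $n\geq 2r^4$ vertices with minimum degree at least $n/r$. In polynomial time one can partition its vertices into at most $r$ parts, and choose a \emph{center} $z$ in each part, so that every other vertex $v$ of that part satisfies
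\[
|N_F(v)\cap N_F(z)|>4(r-1).
\]
\end{lemma}
\begin{proof}
Greedily choose an inclusion-maximal set of centers, any two of which have at most $4(r-1)$ common neighbors. By maximality, every other vertex has more than $4(r-1)$ common neighbors with some center; put it in the part of one such center. If there were $r+1$ distinct centers, the union of their neighborhoods would have size at least
\[
(r+1)\frac nr-\binom{r+1}{2}\cdot 4(r-1)\;=\;n+\frac nr-2r^3+2r\;>\;n. \qedhere
\]
\end{proof}

Let $F$ be an $f$-factor. Call a $\cQ$-connector $H$ \textbf{closest to $F$} if no $\cQ$-connector $H'$ satisfies $H'\setminus F\subsetneq H\setminus F$. Such a connector omits few edges of $F$ at each vertex.

\begin{lemma}\label{lem:close}
If $H$ is a $\cQ$-connector closest to $F$, then $d_{F\setminus H}(v)\leq 2(|\cQ|-1)$ for every vertex $v$.
\end{lemma}
\begin{proof}
Color $F\setminus H$ red and $H\setminus F$ blue. Call a set of colored edges \emph{balanced} if it has equally many red and blue edges at every vertex. As $F$ and $H$ have the same degrees, $F\triangle H$ is balanced. Fix a set $T\subseteq H$ of $|\cQ|-1$ edges that connects $\cQ$. Every nonempty balanced set $C$ meets $T$. Otherwise $H\triangle C$ would be an $f$-factor containing $T$, hence a $\cQ$-connector, and $(H\triangle C)\setminus F=(H\setminus F)\setminus C$ would be a proper subset of $H\setminus F$. So, with $d=d_{F\setminus H}(v)$, it suffices to find at least $d/2$ disjoint nonempty balanced sets.

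In the graph $F\triangle H$, split $v$ into $2d$ vertices of degree one. Split every other vertex into vertices of degree two, each with one red and one blue edge. The result is a disjoint union of cycles and exactly $d$ paths. Viewed in $G$, each path has equally many red and blue edges at every vertex other than $v$, and its only edges at $v$ are its two end edges. A path whose end edges differ in color is therefore balanced. Since $v$ has $d$ edges of each color, there are as many paths with two red ends as with two blue ends, and the union of one of each kind is balanced. Pairing these up gives at least $d/2$ sets in all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
The algorithm has three steps.
\begin{enumerate}
\item Compute an $f$-factor $F$ by Fact~\ref{fact:factor}, and reject if there is none.
\item Apply Lemma~\ref{lem:partition} to $F$ to obtain a partition $\cQ$. Reject if $G$ has no $\cQ$-connector.
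\item Examine each edge of $G$ once, taking all edges outside $F$ first. Delete the edge if the current graph still contains a $\cQ$-connector without it. Output the remaining graph $H$.
\end{enumerate}
The running time and the queries are as claimed. Both rejections are correct, since a connected $f$-factor would be a $\cQ$-connector. Suppose that Step~3 is reached.

\emph{$H$ is a $\cQ$-connector closest to $F$.} The current graph always contains a $\cQ$-connector, so $H$ contains one. Any edge outside that connector would have been deleted, so $H$ equals it. Suppose that a $\cQ$-connector $H'$ satisfies $H'\setminus F\subsetneq H\setminus F$, and pick $e\in(H\setminus F)\setminus H'$. When $e$ was examined, no edge of $F$ had been deleted, so the current graph contained $F\cup H\supseteq H'$. Then $e$ would have been deleted, a contradiction.

\emph{$H$ is connected.} Let $z$ be a center and $v$ another vertex of its part. They have more than $4(r-1)$ common neighbors in $F$. By Lemma~\ref{lem:close}, $H$ omits at most $2(r-1)$ edges of $F$ at $v$, and at most $2(r-1)$ at $z$. Hence $v$ and $z$ have a common neighbor in $H$. Each part thus lies within one component of $H$, and since $H$ connects $\cQ$, there is only one component.
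\end{proof}

\subsection{A Deterministic Algorithm for Polylogarithmic Bounds}

As in~\cite{NRclass,GNORR19}, the queries can be answered by enumeration.

\begin{lemma}\label{lem:det}
\epc{} has a deterministic $\bigoh^*(n^{2(|\cQ|-1)})$ time algorithm.
\end{lemma}
\begin{proof}
There are at most $n^{2(|\cQ|-1)}$ sets $T$ of $|\cQ|-1$ edges. A $\cQ$-connector exists if and only if, for some such $T$ that connects $\cQ$ and has $d_T\leq f$, the graph $G-T$ has an $(f-d_T)$-factor. This is tested by Fact~\ref{fact:factor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Put $r=\lceil n/\min_v f(v)\rceil$, so that $f\geq n/r$ and $r-1<g(n)$. As $g$ is polylogarithmic, $n\geq 2r^4$ holds once $n$ exceeds a constant depending only on $g$. Solve smaller instances by exhaustive search. For the others, apply Theorem~\ref{thm:reduction} and answer each query by Lemma~\ref{lem:det}, in time $\bigoh^*(n^{2(r-1)})\subseteq\bigoh^*(n^{2g(n)})$.
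\end{proof}

\section{A Randomized Algorithm for Logarithmic Bounds}\label{sec:random}

For part (b) we only need a faster way to answer the queries.

\begin{lemma}\label{lem:rand}
\epc{} has a randomized $\bigoh^*(2^{|\cQ|})$ time algorithm with error probability at most $n^{-3}$.
\end{lemma}
\begin{proof}
We use Tutte's reduction to perfect matching~\cite{Tutte54}, in the form found in~\cite{PR14,GNORR19}. The graph $B$ has a set $A(v)$ of $f(v)$ vertices for each $v\in V$. For each edge $e=vw$ of $G$ it has two further vertices $v_e$ and $w_e$, which are joined to each other and to all of $A(v)$ and $A(w)$, respectively. Thus $B$ has at most $2n^2$ vertices. For a perfect matching $M$ of $B$, put
\[
H_M=\{e=vw\in E : v_ew_e\notin M\}.
\]
An edge $e$ at $v$ belongs to $H_M$ exactly when $v_e$ is matched into $A(v)$, so $H_M$ is an $f$-factor. Every $f$-factor $H$ arises in this way: for each $v$, match the $f(v)$ vertices $v_e$ with $e\in H$ to $A(v)$, and use $v_ew_e$ for each $e=vw\notin H$.

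Fix a part $Q_1\in\cQ$, and let $\cS$ range over the subsets of $\cQ$ with $Q_1\in\cS$. Obtain $B_\cS$ from $B$ as follows: for each edge $e=vw$ of $G$ with exactly one end in $\bigcup\cS$, delete all edges at $v_e$ and $w_e$ except $v_ew_e$. A perfect matching $M$ of $B$ survives in $B_\cS$ if and only if $H_M$ contains no such edge $e$, that is, if and only if $\cS$ is a union of components of $H_M/\cQ$. If $H_M/\cQ$ has $\kappa(M)$ components, this happens for exactly $2^{\kappa(M)-1}$ sets $\cS$. By Fact~\ref{fact:det}, in characteristic two,
\[
P\;:=\;\sum_{\cS}\det\cT(B_\cS)\;=\;\sum_{M}2^{\kappa(M)-1}\prod_{a\in M}x_a^2\;=\;\sum_{M:\,\kappa(M)=1}\ \prod_{a\in M}x_a^2 .
\]
Different matchings give different monomials, so $P\neq 0$ if and only if $G$ has a $\cQ$-connector.

Let $q$ be the least power of two with $q\geq 2n^5$. The field $\mathbb{F}_q$ can be built in polynomial time by exhaustive search for an irreducible polynomial over $\mathbb{F}_2$. Evaluate $P$ at a uniformly random point over $\mathbb{F}_q$ by computing $2^{|\cQ|-1}$ determinants, and answer yes if the value is nonzero. As $P$ has degree at most $2n^2$, Fact~\ref{fact:sz} bounds the error probability by $n^{-3}$.
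\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Proceed as in part (a), but answer the queries by Lemma~\ref{lem:rand}. At the end, reject unless the graph obtained is a connected $f$-factor. The running time is $\bigoh^*(2^r)\subseteq\bigoh^*(2^{g(n)})$, and no false solution is ever output. The run in which all answers are correct makes a fixed sequence of at most $|E|+1\leq n^2$ queries. By the union bound, the algorithm departs from this run with probability at most $n^2\cdot n^{-3}=1/n$.
\end{proof}

\section{Classification Results}\label{sec:class}

We use two consequences of the Exponential Time Hypothesis~\cite{IPZ01}: \textsc{3-SAT} has no quasi-polynomial time algorithm, and \textsc{Hamiltonian Cycle} on $m$-vertex graphs has no $2^{o(m)}$ time algorithm. The padding construction below is the one in~\cite{GNORR19}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
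If the problem were $\mathsf{NP}$-hard, Theorem~\ref{thm:main}(a) would solve \textsc{3-SAT} in quasi-polynomial time.

For the second claim, fix a rational $\beta$ with $1/c<\beta<1$. Given a graph $G_0$ on $m$ vertices, put $s=2^{\lceil m^\beta\rceil}$. For each vertex $v$ of $G_0$, add a clique on $s$ new vertices, all joined to $v$. Let $f$ be $s$ on the new vertices and $s+2$ on the old ones. Every $f$-factor contains all the new edges, so the connected $f$-factors correspond to the Hamiltonian cycles of $G_0$.

The new graph has $n=m(s+1)$ vertices. Since $\log_2 n\geq m^\beta$ and $\beta c>1$, we have $g(n)\geq 2m$ for all large $m$, and hence $n/g(n)\leq s$. We have thus built an instance of \cgfa{} of size $2^{\bigoh(m^\beta)}$. A polynomial time algorithm for it would decide whether $G_0$ is Hamiltonian in time $2^{o(m)}$.
\end{proof}

\section{Concluding remarks}

When $f\geq n/r$ and $n\geq 2r^4$, the existence of a connected $f$-factor is decided by one partition into at most $r$ parts, which can be read off from an arbitrary $f$-factor. Randomness enters only in Lemma~\ref{lem:rand}. We do not settle the question, raised in~\cite{GNORR19}, of a deterministic polynomial time algorithm for $g\in\bigoh(\log n)$. By Theorem~\ref{thm:reduction}, a deterministic $\bigoh^*(2^{\bigoh(|\cQ|)})$ time algorithm for \epc{} would provide one.

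\end{document}
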